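\documentclass[aps,prx,reprint,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\begin{document}
\title{Causal Memory Exponents of Continuous Strategic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A controller that corrects errors from a diffusive syndrome record must compress that record as it arrives. For one two-window protocol on the three-qubit repetition code, a budget of $m$ persistent states was recently shown to cost a fidelity deficit of order $m^{-2}$. We determine the memory law for every stabilizer code, every finite schedule of diffusive windows, and every law of Pauli errors between them. It is set by an integer $d$, the rank of the decision boundaries with respect to the past record. Either $d=0$ and finite memory is exactly optimal, or the optimal deficit is $\Theta(m^{-2/d})$. A deterministic classical controller attains this rate, and an $m$-dimensional quantum memory cannot improve it. For a broad class of CSS codes under bit flips, $d$ counts the syndromes in the Pauli Lie algebra generated by the flips and checks. It equals $n(n-1)/2$ for the repetition code with nearest-neighbor checks and $2^{(L^2-1)/2}-1$ for the rotated surface code of odd distance $L$. These values hold for long schedules. When flips occur continuously in time, they hold as soon as the record is compressed once before the end. For the original two-window protocol we also obtain the exact leading constant.
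\end{abstract}
\maketitle

\section{Introduction}
Weak stabilizer measurements produce real-valued currents, and the best correction can depend on arbitrarily fine features of them. A controller with finitely many states keeps only some of those features. We ask how quickly the resulting loss of fidelity vanishes as the memory grows, and which property of the code sets that rate.

Continuous correction usually processes the currents with a filter~\cite{ahn,vanhandel,chase}. Recent work gives the minimal linear dimension of such filters under a single Pauli recovery~\cite{guatto}. Lie-algebraic methods identify nonlinear manifolds to which a conditional state is confined~\cite{brockett,sarlette}. These results count the real coordinates of an exact filter. They give no lower bound on the memory of an arbitrary approximate controller.

Strategic codes treat the retained record as part of the code~\cite{strategic}. Wang extended them to continuous monitoring and introduced the optimal fidelity with $m$ persistent states~\cite{wang}. For three qubits, three hidden flips, and two diffusive windows, he proved that the deficit is of order $m^{-2}$. In that protocol the controller carries a single real number across a single boundary, so the problem reduces to scalar quantization. Larger codes and longer records were left open.

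Related scaling laws are known outside error correction. Powers $m^{-2/d}$ govern polytope approximation~\cite{dudley}, one-step quantization for detection~\cite{gupta,villard}, and channel degrading~\cite{kartowsky}. Dimensions of belief sets give upper bounds on the number of predictive features of a hidden Markov process~\cite{marzen}. Finite-state controllers for partially observed processes obey an information-theoretic converse and an upper bound linear in the quantization error~\cite{kutay}. Here the memory is compressed repeatedly, the decision boundaries may be singular, and much of the posterior may never affect a decision. To our knowledge, matching rates were not available in this setting.

We obtain such rates for all stabilizer codes (Theorem~\ref{thm:law}), for classical and quantum memory alike. The inverse-square law is the case $d=1$. We then evaluate $d$ for CSS codes, with flips between windows (Theorem~\ref{thm:css}) or throughout the monitoring (Theorem~\ref{thm:cont}). The memory needed at accuracy $\varepsilon$ is $(d/2)\log_2(1/\varepsilon)+O(1)$ bits. The coefficient is quadratic in the length of a chain repetition code and exponential in the size of a surface code.

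Section~\ref{sec:model} defines the task and the rank $d$. Section~\ref{sec:law} states the general law and sharpens the two-window result. Section~\ref{sec:css} computes the exponents. The appendices contain the longer proofs.

\section{Continuous strategic codes with finite memory}
\label{sec:model}
\subsection{Monitored code and readouts}
We use the interface of Ref.~\cite{wang} with a general code and schedule. An isometry $V$ encodes $k$ qubits in an $n$-qubit stabilizer code, which is monitored in $J\geq2$ windows without online drive. Pauli errors $E_0,\ldots,E_J$ act before, between, and after the windows. Their joint law is arbitrary. Let $h$ range over the $H$ error histories of positive probability $\pi_h$. The total error of $h$ takes $V$ to $\Gamma_sVP_\ell$ up to phase, where $\Gamma_s$ represents the terminal syndrome $s=s(h)$ and $P_\ell$ is the logical Pauli of class $\ell=\ell(h)$.

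Each window monitors a nonempty list of stabilizers diffusively. Number the readouts $a=1,\ldots,R$ in time order, with $R_j$ of them in the first $j$ windows. The normalized integrated currents are sufficient statistics. Given $h$, they are independent, with
\begin{equation}
 Z_a\sim N(\sigma_a(h)\mu_a,1).
\end{equation}
Here $\sigma_a(h)=\pm1$ is the stabilizer eigenvalue, and $\mu_a>0$ is twice the square root of the monitoring rate times the duration.

Put $u_a=\tanh(\mu_aZ_a)$. Let $\nu$ be the law of $u\in(-1,1)^R$ when the eigenvalues are independent uniform signs. It is a product measure with continuous positive density. Relative to $\nu$, history $h$ has likelihood
\begin{equation}
 \Lambda_h(u)=\prod_a[1+\sigma_a(h)u_a].
\end{equation}
We use the same symbol for the product over any subset of readouts. Define
\begin{equation}
 w_{s,\ell}=\sum_{h:\,s(h)=s,\ \ell(h)=\ell}\pi_h\Lambda_h,
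 \qquad W_s=\max_\ell w_{s,\ell}.
\end{equation}
The weights $w_{s,\ell}$ are polynomials of degree at most one in each variable. The optimal entanglement fidelity with the complete record is $F_{\rm path}=\sum_s\int W_s\,d\nu$~\cite{wang}.

\subsection{Classical and quantum controllers}
A classical controller has $m$ persistent states. At the end of each window it updates its state by any measurable, possibly random, function of that window's record. The record is then erased. A quantum controller instead holds a register $\mathbb C^m$ and applies a channel selected by the same record. In both cases the terminal decoder is an arbitrary channel acting on the memory and the full physical output.

Write $\Delta^{\rm c}_m$ and $\Delta^{\rm q}_m$ for $F_{\rm path}$ minus the supremum fidelity in the two classes. Clearly $\Delta^{\rm q}_m\leq\Delta^{\rm c}_m$.

The Pauli reduction of Ref.~\cite{wang} extends to quantum memory. For decoder Kraus operators $K_i$ and a register vector $\psi$, set
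\begin{equation}
 \bra\psi M_{s,\ell}\ket\psi
 =4^{-k}\sum_i\bigl|\Tr[K_i(\ket\psi\otimes\Gamma_sV)P_\ell]\bigr|^2 .
\end{equation}
Pauli orthogonality and trace preservation give $\sum_\ell M_{s,\ell}=I$, so these operators form a POVM for each $s$. If $\rho(u)$ is the final register state, the deficit is
\begin{equation}
 \Delta=\sum_{s,\ell}\int(W_s-w_{s,\ell})\Tr[M_{s,\ell}\rho(u)]\,d\nu .
 \label{eq:deficit}
\end{equation}
Every decoder thus scores as a procedure that reads $s$ and guesses $\ell$. Half diamond error is at least the entanglement infidelity, with equality for Pauli corrections. Our results therefore hold for that objective too.

\subsection{Decision rank}
Fix a boundary $1\leq j<J$ and split $u=(x,y)$ into the past $x\in(-1,1)^{R_j}$ and the future $y$. A \emph{switch} at $x$ consists of a future $y$, a syndrome $s$, and a difference $D=w_{s,\ell}-w_{s,\ell'}$ such that
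\begin{equation}
\begin{gathered}
 W_s=\max\{w_{s,\ell},w_{s,\ell'}\}\ \text{near }(x,y),\\
 D(x,y)=0,\qquad\nabla_yD(x,y)\neq0 .
\end{gathered}
\end{equation}
It is a regular point at which a future readout changes the optimal correction. Its \emph{normal} $\nabla_xD(x,y)$ describes how the past moves that threshold. Let $N_j(x)$ be the span of all normals at $x$. The decision rank is
\begin{equation}
 d_j=\max_x\dim N_j(x),\qquad d=\max_{1\leq j<J}d_j .
\end{equation}
It depends on the code, the monitored stabilizers, and the error law, but not on the strengths $\mu_a$. Ranks of derivatives play a similar role in Abelson's bounds on communication with real numbers~\cite{abelson}.

\section{A memory law for every stabilizer code}
\label{sec:law}
\subsection{Exact saturation or a power law}
\begin{theorem}[Causal memory law]
\label{thm:law}
Fix any model of Sec.~\ref{sec:model}. If $d=0$, a deterministic controller with finitely many states attains $F_{\rm path}$. If $d\geq1$, there are constants $c,C>0$, depending on the model, such that
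\begin{equation}
 c\,m^{-2/d}\leq\Delta^{\rm q}_m\leq\Delta^{\rm c}_m\leq C\,m^{-2/d}
 \qquad(m\geq1).
\end{equation}
The least memory achieving deficit $\varepsilon$ is then $m_\varepsilon=\Theta(\varepsilon^{-d/2})$ in both classes. The lower bound holds even if memory is restricted only at one boundary with $d_j=d$.
\end{theorem}
No genericity assumption is made. Correlated errors, redundant checks, and multiple ties are all allowed.

For the lower bound, a controller with deficit $\Delta$ must locate $d$ independent thresholds to precision of order $\sqrt\Delta$. All of them can be recovered from one copy of its memory, which forces $m\gtrsim\Delta^{-d/2}$. Appendix~\ref{app:lower} gives the proof.

For the upper bound, identify two pasts when they lead to the same decisions on almost every future. Wang counts such classes for finite alphabets~\cite{wang}. For diffusive readouts we show that they form a set of dimension at most $d_j$, up to a null set of pasts. We cover that set by $O(\delta^{-d})$ cells. Rounding to a cell changes the success probabilities by $O(\delta)$, but it changes the optimal score by only $O(\delta^2)$. Appendix~\ref{app:upper} shows that this second-order estimate survives repeated rounding.

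One always has $d_j\leq R_j$. If $E_0,\ldots,E_J$ are independent, then also
\begin{equation}
 d\leq(4^k-1)2^{n-k}-1
\end{equation}
for any number of windows. Indeed, $D$ is then a linear functional of the current weights of the $4^k2^{n-k}$ error cosets. It vanishes on weight vectors that do not depend on the logical class. At a switch it also vanishes on the current weight vector, which is not of that form because $\nabla_yD\neq0$.

\subsection{The two-window protocol}
In the protocol of Ref.~\cite{wang}, the three qubits flip in turn, each with probability $0<p<1/2$. The checks $Z_1Z_2$ and $Z_2Z_3$ are read in the two intervening windows. Put $h_p=\log[(1-p)/p]$ and let $x_j$ be $2\mu_j$ times the $j$th normalized current. The log odds for the four terminal syndromes are
\begin{equation}
 3h_p+x_1+x_2,\quad h_p+x_1+x_2,\quad\pm h_p-x_1+x_2 .
 \label{eq:odds}
\end{equation}
Hence $d=1$, and Theorem~\ref{thm:law} extends the inverse-square law to quantum memory. For classical memory the constant can be found exactly.

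\begin{proposition}[Exact leading constant]
\label{prop:constant}
Let $\varphi$ be the standard normal density. In the two-window protocol,
\begin{equation}
 \lim_{m\to\infty}m^2\Delta^{\rm c}_m
 =\frac1{24}\left(\int_{\mathbb R}G(z)^{1/3}dz\right)^{3},
\end{equation}
where, with $f(t)=\varphi[(th_p+2\mu_1z)/(2\mu_2)]$,
\begin{equation}
\begin{split}
 G(z)={}&\frac{2\mu_1^2}{\mu_2}[p(1-p)]^{3/2}
 e^{-(\mu_1^2+\mu_2^2)/2}\varphi(z)\\
 &\times[f(3)+2f(1)+f(-1)].
\end{split}
\label{eq:G}
\end{equation}
\end{proposition}
Appendix~\ref{app:constant} derives this by the classical companding argument~\cite{panter,mcclure}.

The exponent is sensitive to the schedule. Insert one more response boundary inside the second window, so that $x_2=x_2'+x_2''$. At the new boundary, Eq.~\eqref{eq:odds} gives normals $(1,1)$ and $(-1,1)$ in the coordinates $(x_1,x_2')$. Now $d=2$, and the optimal deficit becomes $\Theta(m^{-1})$ for the same noise and the same total measurement.

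\section{Memory exponents of CSS codes}
\label{sec:css}
\subsection{Repeated monitoring under bit flips}
Consider a CSS code with one logical qubit. Every window monitors the same independent generators $S_1,\ldots,S_r$ of its $Z$-type stabilizer group. Throughout this section we assume that the Tanner graph of these checks is connected, and that every $X$-type logical operator $\bar X$ has weight at least three.

Let $\mathcal C$ be the smallest set of Pauli operators, modulo phase, that contains all $X_i$ and $S_a$ and the product of any two anticommuting members. It spans the Lie algebra generated by the flips and checks. Define
\begin{equation}
 d_\star=\#\{\text{nonzero syndromes of elements of }\mathcal C\},
\end{equation}
with syndromes taken with respect to $S_1,\ldots,S_r$.

First let each error layer flip every qubit independently with probability $0<p<1/2$. We require that a single layer $E$ satisfy
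\begin{equation}
 \Pr(E\equiv X_i)>\Pr(E\equiv X_i\bar X)\quad\text{for all }i,
 \label{eq:single}
\end{equation}
where $\equiv$ means equality modulo stabilizers. This says that maximum-likelihood decoding corrects single flips. It holds for all small $p$, since the right side is $O(p^2)$, and for all $p<1/2$ in a repetition code.

\begin{theorem}[Rank of a CSS code]
\label{thm:css}
Assume Eq.~\eqref{eq:single} and put $j_0=(2n+1)(d_\star+1)$. Then $d_j\leq d_\star$ at every boundary, with equality when $j\geq j_0$ and $J-j>j_0$. For $J>2j_0$, both optimal deficits are $\Theta(m^{-2/d_\star})$.
\end{theorem}
The difference between the weights of the two logical classes evolves on its own, along an orbit of the group generated by the flips and checks. Modulo scale, this orbit has dimension $d_\star$. Appendix~\ref{app:css} shows that the record explores all of these directions and that each one affects some future decision.

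\subsection{Flips during the monitoring}
The same exponent governs the standard model of continuous error tracking~\cite{vanhandel}. Let each qubit flip at rate $\gamma>0$ while all checks are monitored through $\sqrt\kappa S_a$, with $\kappa>0$. Fix response times $0=t_0<t_1<\cdots<t_J$. At $t_j$ the controller may process the entire path of record increments since $t_{j-1}$.

\begin{theorem}[Continuous flips]
\label{thm:cont}
For all $\gamma,\kappa>0$ and any response times with $J\geq2$, there is $c>0$ such that
\begin{equation}
 c\,m^{-2/d_\star}\leq\Delta^{\rm q}_m\leq\Delta^{\rm c}_m
 \leq CJ^2m^{-2/d_\star}\qquad(m\geq1).
\end{equation}
The constant $C$ depends only on the code and its checks.
\end{theorem}
No long schedule is needed here, because any time interval can imitate many rounds. Appendix~\ref{app:cont} gives the proof.

\subsection{Repetition and surface codes}
Pauli Lie algebras are either of free-fermion type or exponentially large~\cite{aguilar,gargiulo}. That division carries over to memory exponents. Recall that $E_6$ is the tree with three legs of lengths $1,2,2$.

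\begin{corollary}
\label{cor:codes}
(a) The repetition code with $n\geq3$ and checks $Z_iZ_{i+1}$ has $d_\star=n(n-1)/2$.
(b) If the Tanner graph contains an induced $E_6$ and some $\bar X$ has odd weight, then $d_\star=2^r-1$.
\end{corollary}
\begin{proof}
(a) The Tanner graph is the path $X_1,S_1,X_2,\ldots,X_n$. By the Jordan--Wigner transformation, its vertices are products of consecutive Majorana operators. Hence $\mathcal C$ consists of the Majorana bilinears, which are the products over subpaths. Their $X$ parts are the blocks of consecutive qubits. The resulting nonzero syndromes are exactly those of weight one or two, and there are $n(n-1)/2$ of them.

(b) Regard vertex subsets as vectors over $\mathbb F_2$, with the alternating form $\omega$ given by adjacency. Each vertex $b$ defines a transvection $x\mapsto x+\omega(x,b)b$. On Pauli products it multiplies by $b$ exactly when $b$ anticommutes. The orbit of a vertex therefore lies in $\mathcal C$.

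For a connected graph with an induced $E_6$, the group generated by these transvections has exactly $2+2^{\dim\ker\omega}$ orbits~\cite[Theorem 3.11]{ssvz}. Each kernel vector is fixed. The group also preserves the form $Q(x)$ that counts the vertices and edges of $x$ modulo two. Outside the kernel, $Q$ equals $1$ on a single vertex and $0$ on a pair of checks. All vectors outside the kernel with $Q=1$ thus lie in the orbit of a vertex.

Every nonzero syndrome is produced by an odd set of flips, since we may multiply by $\bar X$. Such a set has $Q=1$ and is outside the kernel.
\end{proof}

The rotated surface code of odd distance $L\geq3$ satisfies (b), with $r=(L^2-1)/2$. To find $E_6$, take a weight-four check, three of its qubits, and two further checks that each meet it in a different one of those qubits. The repetition code with odd $n\geq5$ and star checks $Z_1Z_i$ also satisfies (b). Changing the generators of one code can therefore raise $d$ from $n(n-1)/2$ to $2^{n-1}-1$. Table~\ref{tab:values} lists examples.

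\begin{table}[b]
\caption{Decision ranks and the order of the memory needed for deficit $\varepsilon$. The last five rows refer to Theorems~\ref{thm:css} and \ref{thm:cont}.}
\label{tab:values}
\begin{ruledtabular}
\begin{tabular}{lcc}
Model & $d$ & $m_\varepsilon$\\
Two-window protocol~\cite{wang} & 1 & $\varepsilon^{-1/2}$\\
Same, second window split & 2 & $\varepsilon^{-1}$\\
Repetition, $n=3$ & 3 & $\varepsilon^{-3/2}$\\
Repetition, $n=5$, chain checks & 10 & $\varepsilon^{-5}$\\
Repetition, $n=5$, star checks & 15 & $\varepsilon^{-15/2}$\\
Surface code, $L=3$ & 15 & $\varepsilon^{-15/2}$\\
Surface code, $L=5$ & 4095 & $\varepsilon^{-4095/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}
The decision rank gives filter dimension an operational meaning. A direction in the past record costs memory precisely when it moves a future decision boundary. For a chain repetition code under bit flips, the syndrome filter has exponentially many linear coordinates, yet only $n(n-1)/2$ nonlinear ones need to be stored. For the surface code no comparable reduction exists.

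These laws describe the limit $\varepsilon\to0$ for a fixed model. Their constants are not uniform in code size, and the asymptotic regime may begin far below practical error rates. They do not conflict with efficient decoders that tolerate a fixed loss relative to maximum likelihood. The bound $J>2j_0$ is sufficient, and we have not tried to minimize it.

The quantum lower bound concerns a register that receives measured currents. A receiver that stores readout pulses before measuring them has a different resource, and it can outperform classical processing~\cite{savadatti}. We also exclude online drive and, as in Ref.~\cite{wang}, do not charge for processing within a window.

\section{Conclusion and outlook}
For stabilizer codes with Pauli errors between diffusive windows, finite causal memory is either exactly optimal or leaves a deficit of order $m^{-2/d}$. Quantum memory has the same exponent. For the CSS codes considered here, $d$ is a count of syndromes in a Pauli Lie algebra, and it also governs flips in continuous time.

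The leading constant for $d\geq2$ remains open, as does the possibility that quantum memory improves the constant. Coherent noise and feedback are natural next cases, since their optimal corrections need not come from a finite set.

\appendix
\section{Lower bound for quantum memory}
\label{app:lower}
We prove a statement for smooth weights, which will also serve Theorem~\ref{thm:cont}. The final counting step follows the theory of random access codes~\cite{nayak}. We use Gao's union bound~\cite{gao}: when projectors $P_i$ are measured in sequence on $\rho$, all accept with probability at least $1-4\sum_i\Tr[(I-P_i)\rho]$.

\begin{proposition}
\label{prop:lower}
Let $x,y$ range over open subsets of Euclidean spaces, let $\nu$ have continuous positive density, and let the weights $w_{s,\ell}(x,y)$ be $C^1$. Suppose $d\geq1$ switches at a past $x_0$ have independent normals. There is $c>0$ such that
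\begin{equation}
 \Delta:=\sum_{s,\ell}\int(W_s-w_{s,\ell})\Tr[M_{s,\ell}(y)\rho_x]\,d\nu
 \geq c\,m^{-2/d}
\end{equation}
for all measurable families of states $\rho_x$ and POVMs $\{M_{s,\ell}(y)\}_\ell$ on $\mathbb C^m$.
\end{proposition}
\begin{proof}
For switch $i$, choose a coordinate $t$ of $y=(t,y')$ and order $\ell,\ell'$ so that $\partial_tD>0$. Locally $D=0$ is a graph $t=\tau_i(x,y')$, and $\nabla_x\tau_i$ is a nonzero multiple of the normal.

Call a label $\ell''$ high if, at the switch, $\partial_tw_{s,\ell''}$ is at least the mean of $\partial_tw_{s,\ell}$ and $\partial_tw_{s,\ell'}$. Call it low otherwise. For a low label, $w_{s,\ell}-w_{s,\ell''}$ is nonnegative on the graph and has $t$ derivative bounded below by a positive constant nearby. For a high label, the same holds for $w_{s,\ell'}-w_{s,\ell''}$ with $t$ reversed. Read a high label as the guess $t>\tau_i$ and a low label as $t<\tau_i$. A wrong guess then incurs
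\begin{equation}
 W_s-w_{s,\ell''}\geq c_1|t-\tau_i(x,y')| .
 \label{eq:wrong}
\end{equation}

Choose a small ball $U$ around $x_0$ and boxes $I_i\times Y_i$ on which this holds, with $\tau_i(U\times Y_i)\subset I_i$. Complete $(\tau_1,\ldots,\tau_d)$ by linear functions of $x$ to a local coordinate system. After shrinking the neighborhoods, its derivative stays close to one invertible matrix for all choices $y_i'\in Y_i$. For $x$ uniform in $U$, the vector $(\tau_i(x,y_i'))_i$ therefore has density at most a constant $C_1$.

Let $e_i(x,t,y')\in[0,1]$ be the probability of a wrong guess. Any function $0\leq e\leq1$ obeys $\int|t-\tau|e\,dt\geq\frac14(\int e\,dt)^2$. Averaging over uniform $x\in U$ and $y'\in Y_i$, Eq.~\eqref{eq:wrong} and Jensen's inequality give
\begin{equation}
 \E\int_{I_i}e_i\,dt\leq C_2\sqrt\Delta .
\end{equation}

Place in each $I_i$ a grid of spacing $\eta$ with a uniformly random offset. The expected sum of $e_i$ over all grid points and all $i$ is at most $dC_2\sqrt\Delta/\eta$. Fix offsets and points $y_i'$ for which the average over $x$ obeys this bound.

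Each grid point specifies a two-outcome POVM that does not depend on $x$. Dilate each one to a projective measurement with its own fresh ancilla, and perform all of them in sequence. By Gao's bound, every guess is correct with average probability at least $1-4dC_2\sqrt\Delta/\eta$.

The whole sequence is a single POVM $\{N_o\}$ on $\mathbb C^m$, indexed by answer strings. The correct string $o(x)$ confines each $\tau_i$ to an interval of length at most $\eta$. Each string is therefore correct for at most a fraction $C_1\eta^d$ of $U$. Since $\rho_x\leq I$,
\begin{equation}
 \E\Tr[N_{o(x)}\rho_x]\leq C_1\eta^d\sum_o\Tr N_o=C_1\eta^dm .
\end{equation}
Taking $\eta=(2C_1m)^{-1/d}$ gives $\sqrt\Delta\geq\eta/(8dC_2)$.
\end{proof}

For Theorem~\ref{thm:law}, let $\rho_x$ be the register state at a boundary with $d_j=d$. Absorb all later updates into the POVM in Eq.~\eqref{eq:deficit}. Proposition~\ref{prop:lower} then gives the lower bound.

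\section{A controller with the optimal exponent}
\label{app:upper}
We use standard properties of semialgebraic sets~\cite{dries}. They are closed under first-order definitions, and they are null exactly when their interior is empty. Fiber dimension is definable and obeys the usual addition formula. Points of nonempty fibers and representatives of equivalence classes can be chosen semialgebraically. In particular, conditions involving ``almost every $y$'' preserve semialgebraicity.

\subsection{Dimension of the set of decision rules}
Let $f_x(y,s)$ be the first label, in a fixed order, that maximizes $w_{s,\ell}(x,y)$. Write $x\sim x'$ if $f_x=f_{x'}$ for all $s$ and almost every $y$. This relation is semialgebraic.

\begin{lemma}
\label{lem:dim}
Let $1\leq j<J$. Every semialgebraic set $\Omega$ of pasts with full measure contains a semialgebraic set $\Omega'$ of full measure whose classes have a semialgebraic set of representatives $\mathcal R\subset\Omega'$ with $\dim\mathcal R\leq d_j$.
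\end{lemma}
\begin{proof}
Let $R'=R-R_j$. Call $(x,y)$ a tie for $s$ if two distinct polynomials $w_{s,\ell}$ attain $W_s$ there. Away from ties, the chosen label is locally constant.

Let $\Pi$ be the product of the distinct irreducible factors of all nonzero differences $w_{s,\ell}-w_{s,\ell'}$. Since $\Pi$ is squarefree, the set $\mathcal B=\{\Pi=0,\nabla\Pi=0\}$ has dimension at most $R-2$.

At a tie outside $\mathcal B$, exactly one factor $\phi$ vanishes, and $\nabla\phi\neq0$. No nonzero difference is divisible by $\phi^2$, because it has degree at most one in each variable. The distinct maximizing polynomials thus have the form $w+\phi g_\ell$, where the $g_\ell$ take distinct values at the point. Nearby, $W_s$ is the maximum of the two with extreme $g_\ell$. The tie is therefore a switch if $\nabla_y\Pi\neq0$, and nearby ties are the zeros of its difference $D$.

Discard the pasts whose fiber in $\mathcal B$ has dimension above $R'-2$. Also discard those for which some $y$ has $\Pi=0$, $\nabla\Pi\neq0$, and $\nabla_y\Pi=0$. The first set is null by the dimension formula. The second consists of critical values of a projection and is null by Sard's theorem. Both are semialgebraic, hence nowhere dense.

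Every nonempty open set of pasts thus contains an open set $U\subset\Omega$ with no discarded points. Choose a point of $U$ maximizing $e=\dim N_j(x)$, and $e$ switches there with independent normals. Define their thresholds $\tau_i(x)$ as in Appendix~\ref{app:lower}, with $y'$ fixed. These are rational functions. Near the chosen point their gradients are independent multiples of normals, so they span $N_j(x)$. Shrink $U$ and complete the $\tau_i$ to smooth semialgebraic coordinates that map $U$ onto a box.

Join two points with equal $\tau_1,\ldots,\tau_e$ by a coordinate segment $x(\theta)$. Its velocity annihilates $N_j(x(\theta))$. Consider the pairs $(\theta,y)$ for which $(x(\theta),y)$ is a tie. Those in $\mathcal B$ form a set of dimension at most $R'-1$, so their projection to $y$ is null. The others lie on smooth hypersurfaces of switches, where
\begin{equation}
 \partial_\theta D=\nabla_xD\cdot\dot x=0 .
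\end{equation}
Every such point is critical for the projection to $y$, so this projection is also null. For almost every $y$, the segment meets no tie. Its endpoints are therefore equivalent.

Let $\Omega'$ consist of the points whose class in $\Omega$ has dimension at least $R_j-d_j$. It is a semialgebraic union of classes. We have just shown that it is dense, so it has full measure. For a semialgebraic set of representatives, the dimension formula gives $\dim\mathcal R+R_j-d_j\leq R_j$.
\end{proof}

At $j=J$, let $\Omega_J$ be the whole cube. A rule is then a map from syndromes to labels, so there is a finite set $\mathcal R_J$ of representatives. Working backward, apply Lemma~\ref{lem:dim} to the pasts $x$ with $(x,z)\in\Omega_{j+1}$ for almost every next-window readout $z$. These pasts have full measure by Fubini's theorem. Call the resulting sets $\Omega_j$ and $\mathcal R_j$.

\subsection{Covering the rules}
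\begin{lemma}
\label{lem:net}
Let $\{\mathsf A_x\}_{x\in\mathcal R}$ be a semialgebraic family of sets with $\dim\mathcal R\leq d$ and $d\geq1$. There is a constant $C$ with the following property. For every Borel measure $P$ of mass at most one and every $0<\delta\leq1$, some $C\delta^{-d}$ or fewer members approximate every $\mathsf A_x$ to within $\delta$ in the $P$ measure of the symmetric difference.
\end{lemma}
\begin{proof}
A list of $t$ polynomials of bounded degree has $O(t^d)$ sign patterns on a fixed real variety of dimension $d$~\cite{bpr}. The family therefore cuts out $O(t^d)$ subsets of any $t$ points. Under this hypothesis, Haussler's packing lemma bounds every $\delta$-separated subfamily by $O(\delta^{-d})$ for a uniform measure on finitely many points~\cite{haussler}; see also Ref.~\cite[Lemma 2.5]{fox}. Empirical approximation extends the bound to $P$. A maximal separated subfamily is the required cover.
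\end{proof}

As in dynamic programming for partially observed processes~\cite{smallwood}, describe a future rule $f$ by its success vector,
\begin{equation}
 \alpha(f)_h=\int\Lambda_h(y)\,\mathbf1\{f(y,s(h))=\ell(h)\}\,d\nu(y).
\end{equation}
Under a probability vector $b$ on histories, the rule scores $b\cdot\alpha(f)$. Put $\alpha_j(x)=\alpha(f_x)$, and let $Q_j(x)$ be the set of $b$ for which $f_x$ is an optimal rule.

The set $Q_j(x)$ is compact and convex, and it contains the posterior at $x$. Membership means that $f_x(y,s)$ maximizes the weight under $b$ for almost every $y$. Hence the family is semialgebraic. Moreover, if $b\in Q_j(x)$, then for almost every $z$ the normalized entrywise product $b\odot\Lambda(z)$ lies in $Q_{j+1}(x,z)$.

A convex body of dimension $e$ with centroid at the origin satisfies $-Q\subset eQ$~\cite{bonnesen}. Since $\dim Q_j(x)\leq H-1$, there is $g\in Q_j(x)$ such that every $b\in Q_j(x)$ admits a decomposition
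\begin{equation}
 g=H^{-1}b+(1-H^{-1})b',\qquad b'\in Q_j(x).
\end{equation}
This is a first-order condition. Choose such a point $g(x)$ semialgebraically on $\mathcal R_j$, and extend it to be constant on classes. Because $f_x$ is optimal at $b'$, the success vector $\beta$ of any rule satisfies
\begin{equation}
 b\cdot[\alpha_j(x)-\beta]\leq H\,g(x)\cdot[\alpha_j(x)-\beta].
 \label{eq:dominate}
\end{equation}
Thus one point controls the loss on the whole class, however much the posterior varies within it.

Suppose $d\geq1$. Apply Lemma~\ref{lem:net} to the disjoint union of the $H$ success events of $f_x$ and the $H$ intervals $[0,g_h(x)]$. Give these components the measures $\Lambda_h\nu$ and Lebesgue measure on $[0,1]$, each with weight $1/(2H)$. We obtain sets $\mathcal A_j\subset\mathcal R_j$ of size $O(\delta^{-d})$ and measurable rounding maps $x\mapsto[x]$ from $\Omega_j$ to $\mathcal A_j$, with
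\begin{equation}
 \norm{\alpha_j(x)-\alpha_j([x])}_\infty\leq\delta,\quad
 \norm{g(x)-g([x])}_1\leq\delta .
 \label{eq:round}
\end{equation}
At $j=J$ take $\mathcal A_J=\mathcal R_J$, so that rounding is exact. If $d=0$, all $\mathcal R_j$ are finite, and we do the same at every boundary with $\delta=0$.

\subsection{Repeated rounding}
The controller starts from the empty past. In state $c\in\mathcal A_j$, it reads $z$ and moves to $[(c,z)]\in\mathcal A_{j+1}$. This is defined for almost every $z$ by the choice of $\Omega_j$. In its final state $c$, it applies the Pauli correction selected by $f_c$.

Let $\beta_j(c)$ be the success vector of this controller when started in $c$ at boundary $j$. Define
\begin{align}
 \epsilon_j&=\sup_{x\in\Omega_j}\norm{\alpha_j(x)-\beta_j([x])}_\infty,\\
 \lambda_j&=\sup_{x\in\Omega_j}\ \sup_{b\in Q_j(x)}
 b\cdot[\alpha_j(x)-\beta_j([x])].
\end{align}
Both vanish at $j=J$. For $c\in\mathcal A_j$ and $x'=(c,z)$,
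\begin{equation}
 \alpha_j(c)-\beta_j(c)
 =\int\Lambda(z)\odot[\alpha_{j+1}(x')-\beta_{j+1}([x'])]\,d\nu(z).
\end{equation}
Each $\Lambda_h$ integrates to one, and Bayes updating preserves the sets $Q_j$. Consequently, for $b\in Q_j(c)$,
\begin{equation}
\begin{split}
 \norm{\alpha_j(c)-\beta_j(c)}_\infty&\leq\epsilon_{j+1},\\
 b\cdot[\alpha_j(c)-\beta_j(c)]&\leq\lambda_{j+1}.
\end{split}
\label{eq:bayes}
\end{equation}
Together with Eq.~\eqref{eq:round}, this gives $\epsilon_j\leq\epsilon_{j+1}+\delta$, so $\epsilon_j\leq J\delta$.

Now let $c=[x]$ and $\xi=\alpha_j(x)-\beta_j(c)$. Then
\begin{align}
 g(x)\cdot\xi&\leq g(c)\cdot\xi+\delta\epsilon_j\nonumber\\
 &\leq g(c)\cdot[\alpha_j(c)-\beta_j(c)]+\delta\epsilon_j\nonumber\\
 &\leq\lambda_{j+1}+J\delta^2 .
 \label{eq:second}
\end{align}
The middle step uses the optimality of $f_c$ at $g(c)$. Controlling a point and its supporting functional together in this way is the idea behind Dudley's approximation of convex bodies~\cite{dudley}.

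Equation~\eqref{eq:dominate} now gives $\lambda_j\leq H(\lambda_{j+1}+J\delta^2)$. Applying Eq.~\eqref{eq:bayes} to the empty past with $b=\pi$ bounds the total deficit by
\begin{equation}
 \lambda_1\leq J^2H^J\delta^2 .
\end{equation}
For $d=0$ this vanishes. Otherwise choose $\delta$ of order $m^{-1/d}$, and enlarge $C$ to cover bounded $m$. This completes the proof of Theorem~\ref{thm:law}.

\section{Proof of the CSS rank theorem}
\label{app:css}
\subsection{The signed filter and its orbit}
Let $\ket0$ be the encoded state with $\bar X\ket0=-\ket0$. Choose $X$-type syndrome representatives and put $\ket\sigma=\Gamma_\sigma\ket0$. These $2^r$ vectors are orthonormal. On their span, $S_a$ is diagonal with entries $\sigma_a=\pm1$, and $X_i$ is a real symmetric signed permutation. An $X$ error of syndrome $\sigma$ and class $\ell\in\{0,1\}$ maps $\ket0$ to $(-1)^\ell\ket\sigma$.

Define $A=\sum_iX_i$ and
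\begin{equation}
 T=\prod_i(1-p+pX_i),\qquad B(z)=\prod_a(1+z_aS_a).
\end{equation}
Then $T$ is a positive multiple of $e^{\lambda A}$, where $\tanh\lambda=p/(1-p)$. If $z^{(j)}$ denotes the readouts of window $j$,
\begin{equation}
\begin{gathered}
 v_j=TB(z^{(j)})\cdots TB(z^{(1)})T\ket0,\\
 w_{s,0}-w_{s,1}=\langle s|v_J\rangle .
\end{gathered}
\label{eq:signed}
\end{equation}
Equation~\eqref{eq:single} says that $\bra0X_iT\ket0>0$.

Let $\mathcal G$ be generated by the complex tori $\{c\,e^{tP}\}$, with $P$ among the $X_i$ and $S_a$. It is a connected algebraic group, and its Lie algebra $\mathfrak g$ is generated by those of the tori~\cite[Secs.~2.2 and 7.6]{borel}. Thus $\mathfrak g$ is spanned by $I$ and $\mathcal C$. Each element of $\mathcal C$ maps $\ket0$ to a multiple of the basis vector of its syndrome. The orbit closure
\begin{equation}
 \mathcal V=\overline{\mathcal G\ket0}
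\end{equation}
is therefore an irreducible cone of dimension $d_\star+1$. It contains every $\ket\sigma$ and every $v_j$.

At a switch, $D$ is a linear functional of $v_j(x)$ that vanishes at $v_j(x)$. Every normal thus factors through the derivative of the projective map $x\mapsto\mathbb Cv_j(x)$. This proves $d_j\leq d_\star$.

\subsection{The record explores the orbit}
Let $\mathbb T=\{c\,e^{\theta\cdot S}\}$ and $\mathbb T_i=T^{-i}\mathbb TT^i$. Write $\mathcal W_j$ for the Zariski closure of $\mathbb T_j\cdots\mathbb T_1\ket0$, with $\mathcal W_0=\mathbb C\ket0$. The cone over the reachable vectors $v_j$ has closure $T^{j+1}\mathcal W_j$.

The $\mathcal W_j$ form an increasing chain of irreducible cones in $\mathcal V$, so there are at most $d_\star$ strict increases. Among the first $j_0$ steps there are therefore $2n+1$ consecutive ones with no increase. The corresponding cone $\mathcal W$ is invariant under $2n+1$ consecutive tori $\mathbb T_i$.

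Let $\mathfrak h$ be the Lie algebra of the group preserving $\mathcal W$. It contains $T^{-i}S_aT^i$ for those $i$. The map $\operatorname{ad}_A$ is diagonalizable, with at most $2n+1$ distinct real eigenvalues. Inverting a Vandermonde matrix shows that $\mathfrak h$ contains each eigencomponent of $S_a$. Hence it contains $S_a$, $[A,S_a]$, and
\begin{equation}
 \tfrac14[S_a,[S_a,A]]=\sum_{i\in\operatorname{supp}S_a}X_i .
\end{equation}

The map $\frac14\operatorname{ad}_{S_b}^2$ preserves $\mathfrak h$. It retains the flips in the support of $S_b$ and removes the others. Applying these maps and their complements isolates the sum of the flips with any one syndrome. Those flips act identically on our space, since an undetectable error of weight two is a stabilizer. Thus every $X_i$ lies in $\mathfrak h$, and $\mathcal W=\mathcal V$. For $j\geq j_0$, the reachable $v_j$ are Zariski dense in $\mathcal V$ up to scale.

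\subsection{Every direction affects a decision}
Let $j\geq j_0$ and $J-j>j_0$. Write the future as $(z,y')$, where $z$ belongs to window $j+1$. For the trivial terminal syndrome,
\begin{equation}
 D=\sum_\sigma v'_\sigma v_\sigma\prod_a(1+\sigma_az_a).
 \label{eq:middle}
\end{equation}
Here $v=v_j(x)$, and $v'=v_{J-j-1}$ is built from $y'$ in reverse order. We have used the symmetry of $T$ and $B$. Both vectors range over dense subsets of $\mathcal V$ up to scale. In particular, a generic $v'$ has no zero entry.

We first show that $v'\odot v$ has entries of both signs for some record. Suppose not, and fix a $v'$ with no zero entry and signs $\varsigma_\sigma$. For every reachable $v$, the vector $\varsigma\odot v$ then has no two entries of opposite sign. This property passes to limits.

As $z\to\sigma$, the matrix $B(z)$ tends to $2^r\ket\sigma\bra\sigma$. Any syndrome can be reached by at most $n\leq j$ single flips. The entries of $T$ along such a path are nonzero by Eq.~\eqref{eq:single}, and its diagonal entries are positive. A nonzero multiple of each column $T\ket\sigma$ is therefore a limit of reachable vectors. Since $T_{\sigma\sigma}>0$, it follows that
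\begin{equation}
 \varsigma_{\sigma'}\varsigma_\sigma T_{\sigma'\sigma}\geq0
 \quad\text{for all }\sigma,\sigma'.
\end{equation}
The product of entries of $T$ around any closed loop is then nonnegative. Now build $\bar X$ one flip at a time. Each step contributes $\bra0X_iT\ket0>0$, while $\bar X\ket0=-\ket0$ contributes an overall minus sign. This loop has negative product, a contradiction.

Next we show that $D$ is generically irreducible in $z$ and depends on every $z_a$. It has degree at most one in each variable. Otherwise, therefore, the tensor $v'\odot v$ would factor across some bipartition of the checks. For each bipartition this is an algebraic condition. By connectivity, some qubit $i$ meets checks on both sides. The vector $v=(1+X_i/2)\ket0\in\mathcal V$ then makes $v'\odot v$ have rank two across the bipartition whenever $v'$ has no zero entry. Factorization is thus nongeneric.

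Having entries of both signs is an open condition. We may consequently fix $(x,y')$ so that it holds, $v'$ has no zero entry, $D$ is irreducible and depends on every $z_a$, and the projective map $x\mapsto\mathbb Cv$ has rank $d_\star$.

The polynomial $D$ takes both signs near corners of the cube. Pass between two such points by changing one coordinate at a time, with generic intermediate points. One segment contains a zero with nonzero derivative. Near this zero, $D=0$ is a smooth hypersurface consisting of switches.

Suppose a tangent vector $\xi$ at $x$ annihilates all their normals. Then $\partial_\xi D$ vanishes on this hypersurface. Coprime polynomials have a common zero set of codimension at least two, so $D$ divides $\partial_\xi D$. Comparing degrees in each variable shows that the quotient is constant. Equation~\eqref{eq:middle} now gives $\partial_\xi v\in\mathbb Rv$. The annihilator of $N_j(x)$ therefore lies in the kernel of the projective derivative, and $\dim N_j(x)\geq d_\star$. This proves Theorem~\ref{thm:css}.

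\section{Proof of the theorem for continuous flips}
\label{app:cont}
Take the record $Y$ to be standard Brownian motion under the reference measure. The signed vector of Appendix~\ref{app:css} obeys the linear filtering equation
\begin{equation}
 dv=\gamma(A-n)v\,dt+2\sqrt\kappa\sum_aS_av\,dY_a,
\end{equation}
with $v(0)=\ket0$. Since the checks commute, it has the pathwise form~\cite{clark}
\begin{equation}
\begin{gathered}
 v(t)=e^{-(n\gamma+2\kappa r)t}\,U_t\tilde v(t),\qquad
 U_t=e^{2\sqrt\kappa\,Y(t)\cdot S},\\
 \dot{\tilde v}=\gamma\,U_t^{-1}AU_t\,\tilde v .
\end{gathered}
\label{eq:pathwise}
\end{equation}
The ordinary differential equation has coefficients in $\mathfrak g$. Hence the window propagators $M_j$ are real elements of $\mathcal G$. They are independent under the reference measure. Each entry is the difference of two nonnegative filter weights, so
\begin{equation}
 \E\sum_s|(M_j)_{s\sigma}|\leq1 .
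 \label{eq:contract}
\end{equation}
The same bound holds for products of successive propagators.

\subsection{Upper bound}
Let $\mathcal R$ be the set of real $v\in\mathcal V$ with $\norm v_1=1$. It is semialgebraic, with dimension at most $d_\star$. At boundary $j$, put $M=M_J\cdots M_{j+1}$. The optimal rule for $v$ takes $\chi_s=1$ if $\bra sM\ket v\geq0$ and $\chi_s=-1$ otherwise. Associate with any rule $\chi$ the vector
\begin{equation}
 \alpha(\chi)=\E\sum_s\chi_sM^{\mathsf T}\ket s,
\end{equation}
and write $\alpha_j(v)$ for that of the optimal rule. The score at $v$ is $v\cdot\alpha$. At $j=0$, the fidelity is $(1+\langle0|\alpha\rangle)/2$.

Apply Lemma~\ref{lem:net} to the sets $\{(M,s):\bra sM\ket v\geq0\}$. Use the law of $M$ weighted by $2^{-r}\sum_\sigma|M_{s\sigma}|$, whose total mass is at most one. Adjoin the intervals $[-1,v_\sigma]$ as before. This yields $O(\delta^{-d_\star})$ states satisfying Eq.~\eqref{eq:round} with $g(v)=v$. The family of sets depends only on the code and checks, so the implied constant does too.

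The controller moves from $c$ to the rounding of $M_{j+1}c/\norm{M_{j+1}c}_1$. At the last boundary it keeps the sign pattern exactly. Define $\epsilon_j,\lambda_j$ as in Appendix~\ref{app:upper}, with $Q_j(v)=\{v\}$. Equation~\eqref{eq:contract} gives Eq.~\eqref{eq:bayes}, and Eq.~\eqref{eq:second} is unchanged. No factor $H$ is needed. Thus $\lambda_j\leq\lambda_{j+1}+J\delta^2$, and the deficit is at most $J^2\delta^2$.

\subsection{Lower bound}
We use only the boundary $t_1$. Choose a large integer $J'$ and set $t_*=t_J/(J'+1)$. Arrange that at least $j_0$ of the times $it_*$, $1\leq i\leq J'$, are at most $t_1$, and more than $j_0$ of them are later. Also arrange that Eq.~\eqref{eq:single} holds for $p/(1-p)=\tanh(\gamma t_*)$. Both requirements are met for large $J'$, since $j_0$ does not depend on $p$.

Take $\zeta>0$ so small that the intervals $[it_*-\zeta,it_*]$ are disjoint and none straddles $t_1$. Let $\theta_i\in\mathbb R^r$ be the increment of $Y$ on interval $i$. Let $\phi_i$ rise linearly from zero to one on that interval and be constant on either side. Write
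\begin{equation}
 Y=Y^\perp+\sum_i\theta_i\phi_i .
\end{equation}
The Gaussian vector $\theta$ is independent of $Y^\perp$, and the event $\norm{Y^\perp}_\infty\leq\zeta$ has positive probability.

For fixed $Y^\perp$, Eq.~\eqref{eq:pathwise} makes $v(t_J)$ an entire function of $\theta$. The same holds for the individual class weights. As $\zeta\to0$, the coefficient $U_t^{-1}AU_t$ converges in $L^1(dt)$ to that of a step path with jumps $\theta_i$. The convergence is uniform on the stated event and for $\theta$ in compact complex sets. Gr\"onwall's inequality and Cauchy's estimates give local $C^1$ convergence of $v(t_J)$ to a positive constant times
\begin{equation}
 e^{\gamma t_*A}e^{2\sqrt\kappa\theta_{J'}\cdot S}\cdots
 e^{\gamma t_*A}e^{2\sqrt\kappa\theta_1\cdot S}e^{\gamma t_*A}\ket0 .
\end{equation}
Up to a positive factor, this is Eq.~\eqref{eq:signed} with $z_a^{(i)}=\tanh(2\sqrt\kappa\theta_{i,a})$.

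By Theorem~\ref{thm:css}, the limiting model has $d_\star$ switches with independent normals at a common past. Such switches persist under small $C^1$ perturbations. Fix $\zeta$ small enough that they persist throughout the event above.

Condition on $Y^\perp$ in that event. The register at $t_1$ depends on $\theta$ only through the earlier increments, and subsequent operations depend only on the later ones. Proposition~\ref{prop:lower} bounds the conditional deficit of every controller below by $c(Y^\perp)m^{-2/d_\star}$, with $c(Y^\perp)>0$. The total deficit is the mean of the nonnegative conditional deficits. By Fatou's lemma, no sequence of controllers can have $m^{2/d_\star}\Delta\to0$. This proves Theorem~\ref{thm:cont}.

\section{The exact two-window constant}
\label{app:constant}
Let $\Psi(u_1)=\sum_s\int W_s(u_1,u_2)\,d\nu(u_2)$, and let $\varrho$ be the reference density of $u_1$. Each state after the first window specifies a continuation whose score is an affine minorant of the convex function $\Psi$. Conversely, every tangent of $\Psi$ is the score of an optimal continuation, and nine terminal labels suffice for all of them~\cite{wang}. For $m\geq9$, therefore,
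\begin{equation}
 \Delta^{\rm c}_m=\inf\int\Bigl(\Psi-\max_{c\leq m}l_c\Bigr)\varrho\,du_1,
\end{equation}
where the infimum is over affine functions $l_c\leq\Psi$.

Differentiating the maximum of two weights gives
\begin{equation}
 \Psi''=\sum_s\int\delta(D_s)(\partial_{u_1}D_s)^2\,d\nu(u_2),
\end{equation}
with $\delta$ the Dirac distribution. Return to the normalized currents $(z,z')$, and set $G=\varrho\Psi''(du_1/dz)^3$. For each syndrome, the two competing histories are complementary. On their decision line, both have Lebesgue density equal to their geometric mean,
\begin{equation}
 \bar w=[p(1-p)]^{3/2}e^{-(\mu_1^2+\mu_2^2)/2}\varphi(z)\varphi(z').
\end{equation}
The difference of these densities has derivatives of magnitude $2\mu_1\bar w$ and $2\mu_2\bar w$ there. Each syndrome thus contributes $2\mu_1^2\bar w/\mu_2$ to $G$. Substituting the four lines from Eq.~\eqref{eq:odds} gives Eq.~\eqref{eq:G}. Both $\varrho$ and $\Psi''$ have Gaussian decay in $z$, so they extend continuously to $[-1,1]$.

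Partition $[-1,1]$ into $K$ fixed intervals $I_i$. Let $a_i^-$ be the product of the minima of $\varrho$ and $\Psi''$ on $I_i$, and $a_i^+$ the product of their maxima. On a subinterval of length $l$, any affine minorant loses at least $a_i^-l^3/24$. The midpoint tangent loses at most $a_i^+l^3/24$.

The upper envelope of $m$ affine functions cuts the $I_i$ into at most $m+K$ pieces in total. H\"older's inequality gives
\begin{equation}
 \Delta^{\rm c}_m\geq\frac{\bigl[\sum_i(a_i^-)^{1/3}|I_i|\bigr]^3}{24(m+K)^2}.
\end{equation}
Conversely, divide each $I_i$ into equal cells, in number asymptotically proportional to $(a_i^+)^{1/3}|I_i|$, and use their midpoint tangents. This gives
\begin{equation}
 \limsup_{m\to\infty}m^2\Delta^{\rm c}_m
 \leq\tfrac1{24}\Bigl[\sum_i(a_i^+)^{1/3}|I_i|\Bigr]^3 .
\end{equation}
As the partition is refined, both sums tend to $\int(\varrho\Psi'')^{1/3}du_1=\int G^{1/3}dz$. This proves Proposition~\ref{prop:constant}.

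\begin{thebibliography}{99}
\bibitem{ahn} C. Ahn, A. C. Doherty, and A. J. Landahl, Phys. Rev. A \textbf{65}, 042301 (2002).
\bibitem{vanhandel} R. van Handel and H. Mabuchi, arXiv:quant-ph/0511221.
\bibitem{chase} B. A. Chase, A. J. Landahl, and J. M. Geremia, Phys. Rev. A \textbf{77}, 032304 (2008).
\bibitem{guatto} M. Guatto, F. A. C\'ardenas-L\'opez, and F. Motzoi, arXiv:2611.16751.
\bibitem{brockett} R. W. Brockett, in \emph{Stochastic Systems: The Mathematics of Filtering and Identification and Applications} (Reidel, 1981).
\bibitem{sarlette} A. Sarlette, C. Elouard, and P. Rouchon, arXiv:2503.08296.
\bibitem{strategic} A. Tanggara, M. Gu, and K. Bharti, arXiv:2405.17567.
\bibitem{wang} H. Wang, Access resources and stability of error-correction capabilities in continuous strategic codes, arXiv:2611.01592.
\bibitem{dudley} R. M. Dudley, J. Approx. Theory \textbf{10}, 227 (1974).
\bibitem{gupta} R. Gupta and A. O. Hero, IEEE Trans. Inf. Theory \textbf{49}, 1951 (2003).
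\bibitem{villard} J. Villard and P. Bianchi, arXiv:1004.5529.
\bibitem{kartowsky} A. Kartowsky and I. Tal, IEEE Trans. Inf. Theory \textbf{65}, 917 (2019).
\bibitem{marzen} S. E. Marzen and J. P. Crutchfield, arXiv:1702.08565.
\bibitem{kutay} E. Kutay, A. Eryilmaz, and N. Shroff, arXiv:2611.03414.
\bibitem{abelson} H. Abelson, J. ACM \textbf{27}, 384 (1980).
\bibitem{panter} P. F. Panter and W. Dite, Proc. IRE \textbf{39}, 44 (1951).
\bibitem{mcclure} D. E. McClure and R. A. Vitale, J. Math. Anal. Appl. \textbf{51}, 326 (1975).
\bibitem{aguilar} G. Aguilar, S. Cichy, J. Eisert, and L. Bittel, arXiv:2408.00081.
\bibitem{gargiulo} R. Gargiulo, P. Herringer, and R. Zeier, arXiv:2606.09773.
\bibitem{ssvz} B. Shapiro, M. Shapiro, A. Vainshtein, and A. Zelevinsky, Simply-laced Coxeter groups and groups generated by symplectic transvections, arXiv:math/9906203.
\bibitem{savadatti} S. Savadatti, M. Reynolds, J. Maack, F. Franchetti, and W. Jones, arXiv:2611.25216.
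\bibitem{nayak} A. Nayak, in \emph{Proc. 40th IEEE FOCS} (1999), p.~369.
\bibitem{gao} J. Gao, Phys. Rev. A \textbf{92}, 052331 (2015).
\bibitem{dries} L. van den Dries, \emph{Tame Topology and O-minimal Structures} (Cambridge University Press, 1998).
\bibitem{bpr} S. Basu, R. Pollack, and M.-F. Roy, Mathematika \textbf{43}, 120 (1996).
\bibitem{haussler} D. Haussler, J. Combin. Theory A \textbf{69}, 217 (1995).
\bibitem{fox} J. Fox, J. Pach, A. Sheffer, A. Suk, and J. Zahl, arXiv:1407.5705.
\bibitem{smallwood} R. D. Smallwood and E. J. Sondik, Oper. Res. \textbf{21}, 1071 (1973).
\bibitem{bonnesen} T. Bonnesen and W. Fenchel, \emph{Theory of Convex Bodies} (BCS Associates, 1987).
\bibitem{borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed. (Springer, 1991).
\bibitem{clark} J. M. C. Clark, in \emph{Communication Systems and Random Process Theory} (Sijthoff and Noordhoff, 1978).
\end{thebibliography}
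\end{document}
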